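\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\T}{{\mathsf T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lambda_\star}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\am}{\mathsf{a}}
\newcommand{\dS}{\mathsf{d}_\Sigma}
\newcommand{\var}{\mathscr{V}_X}
\newcommand{\bias}{\mathscr{B}_X}
\newcommand{\risk}{\mathscr{R}_X}
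\newcommand{\VAR}{\mathsf{V}_n}
\newcommand{\BIAS}{\mathsf{B}_n}
\newcommand{\RISK}{\mathsf{R}_n}

\title{Dimension free ridge regression by leaving one sample out}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheng and Montanari approximate the bias and variance of ridge regression, in any dimension and with multiplicative errors, by those of a sequence model. We give a short proof of this approximation. It reads the fixed point equation for the risk off the normal equations after removing a single sample, and uses nothing deeper than Burkholder's inequality.

Their bias bound is recovered in full, with fewer hypotheses and a smaller error. Their variance bound is false in the generality stated: we give Gaussian designs that satisfy all of its hypotheses and have relative fluctuations of order $n^{-1/2}$, against a claimed $n^{-1+o(1)}$. We prove the variance bound with one additional term. The examples show that this term cannot be removed, and it is absorbed by the original bound in the proportional regime and for power law spectra.
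\end{abstract}

\tableofcontents

\section{Introduction}

Suppose we observe i.i.d.\ pairs $(x_i,y_i)$, $i\le n$, and predict the response at a new point $x$ by $\ip{\hat\beta_\lambda}{x}$, where
\[
\hat\beta_\lambda=(X^\T X+n\lambda I)^{-1}X^\T y,\qquad \lambda>0,
\]
and $X$ has rows $x_1,\dots,x_n$. Three kinds of results describe the test error of this estimator.
\begin{enumerate}
\item When the dimension is comparable to $n$, random matrix theory gives the error up to a vanishing additive term \cite{DW18,HMRT22}. Quantitative resolvent estimates of this type are proved in \cite{Cho22,SD26}.
\item In any dimension, the error can be bounded up to constant factors in terms of the covariance spectrum \cite{BLLT20,TB23}.
\item The main theorem of Cheng and Montanari \cite[Theorem 1]{CM24} combines these features: it identifies bias and variance up to factors $1+o(1)$, even in infinite dimension.
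\end{enumerate}

The proof in \cite{CM24} follows a resolvent along an adapted sequence of shifts, controls it with two interlaced stopping times, and recovers bias and variance by high order numerical differentiation. Misiakiewicz and Saeed \cite{MS24} use a more classical scheme \cite{BS10}, in which a martingale controls the fluctuation and a leave-one-out computation controls the mean. They apply it to several resolvent functionals in turn, and the method is developed further in \cite{DLM24,WCMM26}. Theirs is the closest argument to ours. It allows general targets, but its rate for the test error is $n^{-1/2}$ times the sixth power of a parameter depending on $\lambda$. It therefore gives neither the $n^{-1}$ variance rate nor the cubic dependence claimed in \cite{CM24}. Cheng \cite{Che26} has recently extended the dimension free theory to analytic spectral filters; we have not compared the error terms or the proofs of that paper with ours.

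We keep the division into fluctuation and mean, and shorten the argument in three ways.

\smallskip\noindent\emph{First,} we work with the estimation error itself. One scalar product with the normal equations, followed by the removal of one sample, gives a linear equation for the expected risk. It covers bias and variance at once, and nothing is differentiated.

\smallskip\noindent\emph{Second,} we add the identity to the whitened Gram matrix. This has a negligible effect on the risk and makes the resolvent bounded for every realization of the data. Stopping times and truncations are then replaced by H\"older's inequality, however small $\lambda$ is.

\smallskip\noindent\emph{Third,} we write the equation for the trace of the resolvent with a coefficient that is visibly positive. Jensen's inequality then gives its stability.

\smallskip
Several ingredients are borrowed. Deriving an equation for the risk from leave-one-out residuals is in the spirit of \cite{EBBLY13}. Our symbol $\prec$ is a moment version of the stochastic domination of \cite{EKY13}. The rough lower bound on the Gram matrix uses the PAC-Bayesian argument of Oliveira \cite{Oli16}, which we reproduce.

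One part of \cite[Theorem 1]{CM24} cannot be proved as printed, because its variance bound is false for some spectra (Proposition~\ref{prop:counter}). We prove the bias bound as stated. We prove the variance bound with a correction term, and as stated whenever that term is dominated (Corollary~\ref{cor:CM}). All references to \cite{CM24} follow its arXiv text.

Section~\ref{sec:setting} fixes the model and Section~\ref{sec:main} states the theorem. Section~\ref{sec:app} compares it with \cite{CM24}. The proof occupies Sections~\ref{sec:proof} and~\ref{sec:lemmas}. The appendices contain the computations behind the comparison.

\section{Setting and characterization}\label{sec:setting}

\paragraph{Ridge regression in Hilbert space}
The covariates lie in a real separable Hilbert space of dimension $d\le\infty$. The operator $\Sigma=\E[x_ix_i^\T]$ is nonzero and trace class, with eigenvalues $\sigma_1\ge\sigma_2\ge\cdots$; we put $\sigma_j=0$ for $j>d$. The responses are $y_i=\ip{\beta}{x_i}+\eps_i$, where the $\eps_i$ are i.i.d., independent of $X$, with mean zero and variance $\tau^2$. Write $\E_\eps$ for the expectation over the noise. The excess risk is
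\[
\risk=\E_\eps\|\Sigma^{1/2}(\beta-\hat\beta_\lambda)\|^2=\bias+\var,
\]
where the bias and variance are
\begin{align*}
\bias&=(n\lambda)^2\,\|\Sigma^{1/2}(X^\T X+n\lambda I)^{-1}\beta\|^2,\\
\var&=\tau^2\Tr\big(\Sigma X^\T X(X^\T X+n\lambda I)^{-2}\big).
\end{align*}

\paragraph{Assumption on the covariates}
Let $\|\cdot\|_p$ denote the $L^p$ norm of a random variable and $\|\cdot\|_F$ the Frobenius norm.

\begin{assumption}\label{ass}
There are finite constants $\am=(\am_p)_{p\ge1}$ such that, for all $p\ge1$ and all operators $M$ of finite rank,
\[
\|x_1^\T Mx_1-\Tr(\Sigma M)\|_p\le \am_p\|\Sigma^{1/2}M\Sigma^{1/2}\|_F .
\]
\end{assumption}

In \cite{CM24}, the centered isotropic vector $\Sigma^{-1/2}x_1$ either has independent sub-Gaussian coordinates or satisfies convex concentration, with constant $\mathsf C_x$. In these two cases the Hanson--Wright inequalities of \cite{RV13} and \cite{Ada15} state that, with $\widetilde M=\Sigma^{1/2}M\Sigma^{1/2}$ and a universal $c>0$,
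\[
\Prb\big(|x_1^\T Mx_1-\Tr(\Sigma M)|\ge t\big)\le2\exp\Big\{-c\min\Big(\frac{t^2}{\mathsf C_x^4\|\widetilde M\|_F^2},\frac{t}{\mathsf C_x^2\|\widetilde M\|}\Big)\Big\}.
\]
Integrating the tail gives Assumption~\ref{ass}, with $\am_p$ a universal multiple of $p\,\mathsf C_x^2$. For $d=\infty$ one truncates the coordinates and applies Fatou's lemma.

\paragraph{Effective variance and bias}
Let $\ls>\lambda$ be the unique positive solution of $n(1-\lambda/\ls)=\Tr(\Sigma(\Sigma+\ls I)^{-1})$, and set
\[
\nu=\frac{\lambda}{\ls},\qquad P=\Sigma(\Sigma+\ls I)^{-1},\qquad m=\Tr P^2,\qquad e=\ls\Sigma^{1/2}(\Sigma+\ls I)^{-1}\beta .
\]
Thus $0\preceq P\preceq I$ and $m\le\Tr P=n(1-\nu)$. The effective variance, bias and risk of \cite{CM24} are
\[
\VAR=\frac{\tau^2m/n}{1-m/n},\qquad \BIAS=\frac{\|e\|^2}{1-m/n},\qquad \RISK=\VAR+\BIAS .
\]

\paragraph{Equivalent sequence model}
Equivalently, $\RISK$ is the solution of
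\begin{equation}\label{eq:seq}
\RISK=\|e\|^2+\frac mn(\tau^2+\RISK).
\end{equation}
The right side is the risk of ridge regression with design $\Sigma^{1/2}$, penalty $\ls$ and noise variance $(\tau^2+\RISK)/n$. We will show directly that the actual risk nearly satisfies \eqref{eq:seq}.

\section{Statement of main results}\label{sec:main}

\paragraph{Big-Oh notation}
Constants in $\bigO(\cdot)$ depend only on $\am$ and on the parameters shown as subscripts.

\medskip
Put $\am_\star=1+\am_2^2$ and $\eta=(20\am_\star)^{-3}$. The errors involve two quantities.
\begin{enumerate}
\item Any number $L\ge1$ such that
\begin{equation}\label{eq:L}
\Tr\big(\Sigma(\Sigma+L\lambda I)^{-1}\big)\le\eta n .
\end{equation}
\item The effective rank $r=m^2/\Tr P^4$, which satisfies $r\ge\max(1,m)$.
\end{enumerate}

\begin{theorem}[Ridge regression]\label{thm:main}
Let Assumption~\ref{ass} hold and let $k,D$ be positive integers. There is $n_0=n_0(\am,D)$ such that, if $n\ge n_0$ and $L^3\le n$, the following hold with probability at least $1-n^{-D}$.
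\begin{enumerate}
\item \textbf{Variance approximation.}
\[
|\var-\VAR|=\bigO_{k,D}(n^{1/k})\cdot\Big(\frac{L^3}{n}+\frac{L^2}{\sqrt{nr}}\Big)\VAR .
\]
\item \textbf{Bias approximation.}
\[
|\bias-\BIAS|=\bigO_{k,D}(n^{1/k})\cdot\frac{L^3}{\sqrt n}\,\BIAS .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The theorem places no condition on $\beta$, and it does not require $\nu$ to stay away from $1$.
\end{remark}

\section{Applications}\label{sec:app}

\subsection{The theorem of Cheng and Montanari}

In addition to the distributional conditions recalled above, \cite{CM24} assumes that $\|\Sigma\|=1$, that $\beta=\Sigma^{1/2}\theta$ with $\|\theta\|<\infty$, and that $\dS\ge n$ satisfies $\sum_{l\ge j}\sigma_l\le\dS\sigma_j$ for all $j\le\min(n,d)$. Their parameters are
\[
\chi=1+\frac{\sigma_{\lfloor\eta'n\rfloor}\dS\log^2\dS}{n\lambda},\qquad \kappa=\min(\nu,1-\nu),\qquad \rho=\frac{\theta^\T P\theta}{\|\theta\|^2\Tr P}.
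\]
Their Theorem 1 asserts the existence of $\eta'=\eta'(\mathsf C_x)$ and $\mathsf C=\mathsf C(\mathsf C_x,D)$ with the following property. If
\begin{equation}\label{eq:CMhyp}
\chi^3\log^2n\le\mathsf Cn\kappa^{4.5}
\end{equation}
and some side conditions hold, then for large $n$, with probability $1-\bigO_k(n^{-D+1})$,
\begin{align}
|\var-\VAR|&=\bigO_{k,D}\Big(\frac{\chi^3\log^2n}{n^{1-1/k}\kappa^{9.5}}\Big)\VAR,\label{eq:CMV}\\
|\bias-\BIAS|&=\bigO_{k,D}\Big(\frac{\ls^{k+1}}{n\kappa^3}+\frac{\chi^3\log^2n}{\sqrt\rho\,n^{1-1/k}\kappa^{8.5}}\Big)\BIAS.\label{eq:CMB}
\end{align}
The only side condition for \eqref{eq:CMV} is $n^{-2D+1}=\bigO\big((\kappa^3\log^2n/(n\max\{1,\lambda\}))^{1/2}\big)$. We need none of the side conditions.

\begin{corollary}\label{cor:CM}
Under the assumptions of \cite{CM24}, take $\eta'=\eta/2$. There is $\mathsf C=\mathsf C(\mathsf C_x,D)>0$ such that, if $n\ge3$ and \eqref{eq:CMhyp} holds, then with probability at least $1-n^{-D}$:
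\begin{enumerate}
\item \textbf{Variance approximation.} We have
\begin{equation}\label{eq:corrected}
|\var-\VAR|=\bigO_{k,D}\Big(\frac{\chi^3+\chi^2\sqrt{n/r}}{n^{1-1/k}}\Big)\VAR,
\qquad\text{and}\qquad r\ge\frac{\kappa^3n^3}{18\,\dS^2}.
\end{equation}
The bound \eqref{eq:CMV} holds as stated whenever $18r\ge n^{1-1/k}\kappa^{19}\chi^{-2}$, and in particular whenever $\dS\le n^{1+1/(2k)}\chi\kappa^{-8}$.
\item \textbf{Bias approximation.} We have $|\bias-\BIAS|=\bigO_{k,D}(\chi^3n^{-1/2+1/k})\BIAS$, and this implies \eqref{eq:CMB}.
\end{enumerate}
\end{corollary}

The proof is in Appendix~\ref{app:cor}. The condition on $\dS$ holds for large $n$ whenever $\dS\le n^{1+o(1)}$. This includes the proportional regime and the three spectra worked out in \cite[Theorem 5]{CM24}.

\subsection{The additional term cannot be removed}

\begin{proposition}\label{prop:counter}
Fix $j\ge1$ and $\tau>0$. Let $\lambda=1$ and $x_i\sim\mathsf N(0,\Sigma)$ with $\Sigma=\operatorname{diag}(I_j,n^{-2}I_{n^3})$. For large $n$ one can take $\dS=n^3$, and then $\chi=1+9\log^2n$ for any fixed $\eta'$. As $n\to\infty$, we have $\kappa\to1/2$, $r\to j$, and
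\[
\sqrt{nr}\,\Big(\frac{\var}{\VAR}-1\Big)\to\mathsf N(0,2/9)\quad\text{in distribution.}
\]
\end{proposition}

The proof is in Appendix~\ref{app:counter}. For large $n$ these designs satisfy every hypothesis of \eqref{eq:CMV}, whatever the constants $\eta'$ and $\mathsf C$. With $k=3$ and $D=2$, that bound would give a relative error $\bigO(n^{-2/3}\log^8n)$ with probability tending to one. It is therefore false in general.

\begin{remark}
The gap is in Part III of \cite[Section 6]{CM24}, where $\Tr P$ is bounded above by $\Tr P^2$. The inequality goes the other way, and repairing that step multiplies \eqref{eq:CMV} by $\Tr P/\Tr P^2$. Since $n/r\le n/m\le\kappa^{-1}\Tr P/\Tr P^2$, our bound \eqref{eq:corrected} implies the repaired statement, even with this factor replaced by its square root.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It suffices to treat $d<\infty$ and $\Sigma\succ0$. Indeed, project the $x_i$ and $\beta$ on the span of the top $j$ eigenvectors with nonzero eigenvalue. Assumption~\ref{ass} and \eqref{eq:L} survive with the same constants. As $j$ increases to the rank of $\Sigma$, the quantities $\ls,r,\VAR,\BIAS$ converge to their original values, and so do $\var,\bias$ almost surely. The conclusion passes to the limit by Fatou's lemma.

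By homogeneity there are two cases to consider:
\begin{align*}
\text{(variance)}&\qquad e=0,\quad\tau=1,\qquad \Delta:=L^3/n+L^2/\sqrt{nr};\\
\text{(bias)}&\qquad \|e\|=1,\quad\tau=0,\qquad \Delta:=L^3/\sqrt n.
\end{align*}
In each case we must bound $|\risk-\RISK|$ by $\bigO_{k,D}(n^{1/k})\Delta\RISK$.

Let $Z$ have rows $z_i=\Sigma^{-1/2}x_i$, let $Z_-$ consist of its first $n-1$ rows, and write $z=z_n$. We call a function of $Z_-$ \emph{frozen}, and write $\E_z$ for the expectation given $Z_-$. Set
\[
\mu=n\nu=n-\Tr P,\qquad g=L/n .
\]
For deterministic $a\ge0$, the notation $Y\prec a$ means that $\|Y\|_p=\bigO_p(a)$ for every $p\ge1$. Such bounds can be added, multiplied (by H\"older's inequality), and passed through conditional expectations.

\paragraph{Part I: A bounded resolvent}
We start from a rough estimate, proved in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:rough}
We have $1/\nu\le2L$. There is a frozen event $\Omega$, with $\Prb(\Omega^c)=\bigO_p(n^{-p})$ for every $p$, on which $(Z_-^\T Z_-+n\lambda\Sigma^{-1})^{-1}\preceq8gP$.
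\end{lemma}

Together with $L^3\le n$ and $m\le n$, this gives the following inequalities, which we use freely:
\[
1/\mu\le2g\le1,\qquad g^2m\le Lg\le\sqrt g\le n^{-1/3},\qquad g\le\Delta .
\]

Let $G_0=(Z^\T Z+n\lambda\Sigma^{-1})^{-1}$. Then $\Sigma^{1/2}(\beta-\hat\beta_\lambda)=G_0(\mu P^{-1}e-Z^\T\eps)$. We replace this vector and the risk by
\[
h=G(\mu P^{-1}e-Z^\T\eps),\qquad F=\E_\eps\|h\|^2,\qquad\text{where } G=(Z^\T Z+n\lambda\Sigma^{-1}+I)^{-1}.
\]
Since $G_0=(I+G_0)G$, on $\Omega$ we have $F\le\risk\le(1+8g)^2F$. The theorem therefore follows from
\begin{equation}\label{eq:goal}
F-\RISK\prec\Delta\RISK
\end{equation}
and Markov's inequality with $p=k(D+1)$.

Define $H,u,F_-$ in the same way as $G,h,F$, but with the last sample deleted; the parameters $n\lambda,\mu,P,e$ are unchanged. We always have $H\preceq(\mu\ls\Sigma^{-1}+I)^{-1}\preceq P$, because $\mu\ge1$. Taking $\Gamma=8g$ on $\Omega$ and $\Gamma=1$ elsewhere, we get
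\begin{equation}\label{eq:Gamma}
G\preceq H\preceq\Gamma P,\qquad\Gamma\prec g .
\end{equation}

We will use three standard facts.
\begin{itemize}
\item[(Q)] If $M$ is frozen and $\|M\|_F\prec b$, then $z^\T Mz-\Tr M\prec b$. In particular, $\ip zv\prec b$ if $v$ is frozen and $\|v\|\prec b$. This is Assumption~\ref{ass}, applied conditionally.

\item[(M)] If $Y$ is a symmetric function of $z_1,\dots,z_n$ and $Y-Y'\prec a$ for some frozen $Y'$, then $Y-\E Y\prec\sqrt n\,a$. Indeed, the $i$-th Doob martingale difference $D_i$ of $Y$ is unchanged if we subtract from $Y$ a variable not involving $z_i$. By symmetry, $\|D_i\|_p\le2\|Y-Y'\|_p$. Burkholder's inequality \cite{Bur73} gives $\|\sum_iD_i\|_p\le C_p(\sum_i\|D_i\|_p^2)^{1/2}$ for $p\ge2$.

\item[(S)] If $0\preceq A_i\preceq\gamma_iP$ for $i=1,2$ and $\|U\|\le1$, then
\[
|\Tr(A_1UA_2)|\le\gamma_1\gamma_2\,m,\qquad\|A_1UA_2\|_F\le\gamma_1\gamma_2\,m/\sqrt r .
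\]
Indeed, the ordered eigenvalues of $A_i$ are at most those of $\gamma_iP$, and H\"older's inequality for Schatten norms applies.
\end{itemize}

\paragraph{Part II: Leaving one sample out}
Set
\[
w=\frac1{1+z^\T Hz}\le1,\qquad \omega=\frac w\nu,\qquad s=\ip zu+\eps_n,\qquad K=\E_\eps[uu^\T].
\]
Note that $w\|Hz\|^2\le\|H\|$, that $\Tr K=F_-$, and that $\E_\eps s^2=\tau^2+z^\T Kz$. The Sherman--Morrison formula gives
\begin{equation}\label{eq:SM}
G=H-wHzz^\T H,\qquad Gz=wHz,\qquad h=u-wsHz,\qquad\ip zh+\eps_n=ws .
\end{equation}
Hence, for symmetric $U$,
\begin{equation}\label{eq:incr}
\E_\eps\big[\ip h{Uh}-\ip u{Uu}\big]=-2w\,z^\T HUKz+w^2(\tau^2+z^\T Kz)\,z^\T HUHz .
\end{equation}
We derive two equations from the identity
\begin{equation}\label{eq:basic}
\mu P^{-1}=G^{-1}+(\mu-1)I-Z^\T Z .
\end{equation}

\emph{The trace equation.} For $U\in\{I,P\}$, multiply \eqref{eq:basic} by $UP/\mu$ on the left and by $G$ on the right, and take the expected trace. By exchangeability and \eqref{eq:SM},
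\[
\E\Tr(UG)-\mu^{-1}\Tr(UP)=(1-\mu^{-1})\E\Tr(UPG)-\E[\omega\,z^\T HUPz].
\]
By (Q), (S) and \eqref{eq:Gamma}, we have $\Tr(H-G)\le\|Hz\|^2\prec g^2m$ and $\mu^{-1}\Tr(UPG)\prec g^2m$. Therefore
\begin{equation}\label{eq:trace}
\E\Tr(UH)-\mu^{-1}\Tr(UP)=\E\big[\Tr(HUP)-\omega\,z^\T HUPz\big]+\bigO(g^2m).
\end{equation}

\emph{The risk equation.} Applying \eqref{eq:basic} to $h$ gives the normal equations in the form
\[
h-e=(1-\mu^{-1})Ph-\mu^{-1}\sum_{i\le n}(\ip{z_i}h+\eps_i)Pz_i .
\]
Take the scalar product with $h+e$, and then the expectation. By exchangeability and \eqref{eq:SM}, the sum contributes
\[
-\E\big[\omega s\ip{h+e}{Pz}\big]=-\E\big[\omega s\ip{u+e}{Pz}\big]+\nu\,\E\big[\omega^2s^2z^\T HPz\big].
\]
With the frozen matrix $Q=P\,\E_\eps[(u+e)u^\T]$, we obtain the exact identity
\begin{equation}\label{eq:risk}
\E F=\|e\|^2+J_1+J_2+J_3,
\end{equation}
where
\begin{align*}
J_1&=\E\big[(1-\mu^{-1})\ip{h+e}{Ph}-\ip{u+e}{Pu}\big],\\
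J_2&=\E\big[\Tr Q-\omega\,z^\T Qz\big],\\
J_3&=\nu\,\E\big[\omega^2(\tau^2+z^\T Kz)\,z^\T HPz\big].
\end{align*}
We will see that $J_1$ and $J_2$ are negligible and that $J_3$ is the last term of \eqref{eq:seq}.

\emph{Flat variables.} Say that $\xi$ is \emph{flat around} a frozen variable $\bar\xi$ if
\[
\bar\xi\prec1,\qquad\xi-\bar\xi\prec\sqrt g,\qquad\E_z\xi-\bar\xi\prec Lg .
\]
Consider the expansion
\[
\xi\xi'-\bar\xi\bar\xi'=(\xi-\bar\xi)\bar\xi'+\bar\xi(\xi'-\bar\xi')+(\xi-\bar\xi)(\xi'-\bar\xi').
\]
It shows that products of flat variables are flat, as are their sums. Now take $\xi'=z^\T Mz$ and $\bar\xi'=\Tr M$, where $M$ is frozen, $\Tr M\prec a$ and $\|M\|_F\prec b$. For flat $\xi$, the same expansion and (Q) give
\begin{align}
\xi\,z^\T Mz-\bar\xi\Tr M&\prec\sqrt g\,a+b,\label{eq:rule1}\\
\E_z[\xi\,z^\T Mz]-\bar\xi\Tr M&\prec Lg\,a+\sqrt g\,b.\label{eq:rule2}
\end{align}
The next lemma is deduced from \eqref{eq:trace} in Section~\ref{sec:lemmas}.

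\begin{lemma}\label{lem:weight}
We have $\nu\Tr H\prec1$, and $\omega$ is flat around $1$.
\end{lemma}

It follows that $\nu\|H\|_F\le\nu(\|H\|\Tr H)^{1/2}\prec\sqrt g$. So $\nu\,z^\T Mz$ is flat around $\nu\Tr M$ if $M$ is $HP$, $HP^2$, or a frozen matrix with $0\preceq M\preceq H$.

\emph{Closing the equation.} Let $\alpha=\nu\,\E\Tr(HP)$. Equation \eqref{eq:trace} with $U=P$ reads
\begin{equation}\label{eq:alpha}
\alpha-m/n=\nu\,\E\big[\Tr(HP^2)-\omega\,z^\T HP^2z\big]+\bigO(\nu g^2m).
\end{equation}
Put $\cE=(1-m/n)\Delta\RISK$. In Parts III and IV we check three estimates:
\begin{itemize}
\item[(a)] $F-F_-\prec\cE$ and $F-\E F\prec\cE$;
\item[(b)] $J_1,J_2=\bigO(\cE)$ and $J_3=\nu\,\E[(\tau^2+F_-)\Tr(HP)]+\bigO(\cE)$;
\item[(c)] $(\alpha-m/n)(\tau^2+\E F)=\bigO(\cE)$.
\end{itemize}
They finish the proof. Since $\nu\Tr(HP)\prec1$, (a) lets us replace $F_-$ by $\E F$ in (b). Then \eqref{eq:risk} and (c) give
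\[
\E F=\|e\|^2+\frac mn(\tau^2+\E F)+\bigO(\cE).
\]
Subtracting \eqref{eq:seq} gives $\E F-\RISK=\bigO(\Delta\RISK)$. Together with (a), this is \eqref{eq:goal}.

\paragraph{Part III: Approximation error for variance}
Here $\cE=\Delta m/n$ and $K=HZ_-^\T Z_-H\preceq H$. Likewise $\E_\eps[hh^\T]\preceq G$. The definition of $\Delta$ ensures that
\begin{equation}\label{eq:budget}
\sqrt n\,g^2m\big(\sqrt g+r^{-1/2}\big)\le\cE,\qquad gm\big(Lg+\sqrt{g/r}\big)\le\cE,\qquad g^2m\le\cE .
\end{equation}

(a) In \eqref{eq:incr}, the coefficients $w=\nu\omega$ and $w^2(1+z^\T Kz)=\nu\omega^2(\nu+\nu z^\T Kz)$ are flat. For $U\in\{I,P\}$, by (S), the matrices $HUK$ and $HUH$ have trace $\prec g^2m$ and Frobenius norm $\prec g^2m/\sqrt r$. By \eqref{eq:rule1}, the quantity \eqref{eq:incr} is thus $\prec g^2m$, and it differs from a frozen variable by a term $\prec g^2m(\sqrt g+r^{-1/2})$. Take $U=I$ and apply (M) and \eqref{eq:budget}.

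(b) The bound on \eqref{eq:incr} for $U=P$, together with $\mu^{-1}\Tr(PG)\prec g^2m$, gives $J_1=\bigO(g^2m)$. By (S), each of the matrices $Q=PK$, $HP$ and $HP^2$ has trace $\prec gm$ and Frobenius norm $\prec gm/\sqrt r$. For these matrices, the error in \eqref{eq:rule2} is $\prec\cE$ by \eqref{eq:budget}. For $J_2$, take $\xi=\omega$ and $M=Q$. For $J_3$, take $M=HP$ and $\xi=\omega^2(\nu+\nu z^\T Kz)$, which is flat around $\nu(1+F_-)$.

(c) Taking $\xi=\omega$ and $M=HP^2$, we get $\alpha-m/n=\bigO(\nu\cE)$ from \eqref{eq:alpha}. Moreover, $1+\E F\le1+\E\Tr H=\bigO(1/\nu)$.

\paragraph{Part IV: Approximation error for bias}
Here $\cE=L^3/\sqrt n\ge L^2\sqrt g$ and $K=uu^\T$. By \eqref{eq:basic},
\[
h=e+G\big((\mu-1)I-Z^\T Z\big)e .
\]
Since $\|GZ^\T\|^2\le\|G\|$ and $\|Ze\|\prec\sqrt n$, it follows that $\|h\|\prec1+ng+\sqrt{ng}\le3L$. In the same way $\|u\|\prec L$, and then $s\prec L$ by (Q).

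(a) For $U\in\{I,P\}$, we use \eqref{eq:SM}, (Q) and $w\|Hz\|^2\le\|H\|$ to get
\[
\ip h{Uh}-\ip u{Uu}=-2ws\ip z{HUu}+w^2s^2z^\T HUHz\prec L^2g .
\]
Take $U=I$ and apply (M), noting that $\sqrt n\,L^2g=\cE$.

(b) The case $U=P$, the bound $\ip e{P(h-u)}=-ws\ip z{HPe}\prec Lg$, and $\mu^{-1}\le2g$ give $J_1=\bigO(L^2g)$. The matrices $Q=P(u+e)u^\T$ and $K$ have trace and Frobenius norm $\prec L^2$. For these matrices, the error in \eqref{eq:rule2} is $\prec L^2\sqrt g$. For $J_2$, take $\xi=\omega$ and $M=Q$. For $J_3$, take $M=K$ and $\xi=\omega^2\nu\,z^\T HPz$, which is flat around $\nu\Tr(HP)$.

(c) The variable $\omega\nu\,z^\T HP^2z$ is flat around $\nu\Tr(HP^2)$, so \eqref{eq:alpha} gives $\alpha-m/n=\bigO(Lg)=\bigO(\sqrt g)$. Moreover, $\E F=\bigO(L^2)$. \qed

\section{Proofs of Lemmas~\ref{lem:rough} and~\ref{lem:weight}}\label{sec:lemmas}

\subsection{Proof of Lemma~\ref{lem:rough}}

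If $\ls>L\lambda$, then $1-\nu=\Tr P/n\le\eta\le1/2$ by \eqref{eq:L}. So $\ls\le2L\lambda$ in all cases. This is the first claim. It also shows that $S=\Sigma(\Sigma+L\lambda I)^{-1}$ satisfies $S\preceq2P$.

For the second claim we follow \cite{Oli16}. Let $N=n-1$ and $t=\eta^{1/3}=1/(20\am_\star)$, and define
\[
\Phi(v)=t\big(N\|v\|^2-\|Z_-v\|^2\big)-\tfrac12\am_\star Nt^2\|v\|^4 .
\]
We have $\E\ip zv^4\le\am_\star\|v\|^4$, and $\exp(-x)\le1-x+x^2/2$ for $x\ge0$. Hence $\E\exp\Phi(v)\le1$ for every $v$. Let $\gamma\sim\mathsf N(0,S/(t^2n))$ be independent of the data, and let $\Omega$ be the event
\[
\E_\gamma\exp\Phi(\gamma)\le\exp(t^2n/2),\qquad\frac1N\sum_{i\le N}z_i^\T Sz_i\le2\eta n .
\]
Since $\|S\|_F^2\le\Tr S\le\eta n$, the inequalities of Markov and Minkowski give
\[
\Prb(\Omega^c)\le\exp(-t^2n/2)+(\am_p/\sqrt{\eta n})^p\qquad\text{for every }p\ge1 .
\]

Work on $\Omega$ and let $v^\T S^{-1}v=1$, so that $\|v\|\le1$. Shifting the Gaussian measure by $v$ and applying Jensen's inequality,
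\[
\E_\gamma\Phi(v+\gamma)\le\log\E_\gamma\exp\Phi(\gamma)+t^2n/2\le t^2n .
\]
Also $\E_\gamma\|Z_-\gamma\|^2\le2tN$ and $\E_\gamma\|v+\gamma\|^4\le3(\E_\gamma\|v+\gamma\|^2)^2\le12$. Substituting, and using $n\le2N$,
\[
\|v\|^2-\|Z_-v\|^2/N\le(4+6\am_\star)t\le1/2 .
\]
Thus $Z_-^\T Z_-\succeq N(I-S^{-1}/2)$. As $S^{-1}=I+L\lambda\Sigma^{-1}$, we conclude that
\[
L(Z_-^\T Z_-+n\lambda\Sigma^{-1})\succeq Z_-^\T Z_-+NL\lambda\Sigma^{-1}\succeq\frac N2S^{-1}\succeq\frac n8P^{-1}.
\]
This is the second claim. \qed

\subsection{Proof of Lemma~\ref{lem:weight}}

Write
\[
T=\Tr H,\qquad\bar w=\frac1{1+T},\qquad\delta=z^\T Hz-T,\qquad y=\nu(1+T)-1 .
\]
Then $w-\bar w=-w\bar w\delta$ and $\bar w\|H\|_F^2\le\|H\|$. By \eqref{eq:Gamma}, $\|H\|_F\prec g\sqrt n$.

\paragraph{Part I: The fluctuation of $y$}
We have $\Tr G=T-w\,z^\T H^2z$, and by (Q),
\[
w\,z^\T H^2z-\bar w\Tr H^2=w(z^\T H^2z-\Tr H^2)-w\delta\,\bar w\Tr H^2\prec g^2\sqrt n .
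\]
So (M) gives $\Tr G-\E\Tr G\prec ng^2=Lg$. Since $0\le T-\Tr G\le\|H\|\prec g$, we obtain
\begin{equation}\label{eq:yfluct}
y-\E y\prec\nu Lg .
\end{equation}

\paragraph{Part II: The mean of $y$}
Let $\phi=z^\T HPz$. Using $w-\bar w=-\bar w^2\delta+w\bar w^2\delta^2$ and $\E_z\delta=0$,
\[
\E_z[(w-\bar w)\phi]=-\bar w^2\,\E_z\big[\delta(\phi-\Tr(HP))\big]+\bar w^2\,\E_z[w\delta^2\phi].
\]
Both $\Tr(HP)$ and $\|HP\|_F$ lie in $[0,T]$. By Assumption~\ref{ass} and H\"older's inequality, the right side is $\bigO(\bar w^2\|H\|_F^2(1+T))=\bigO(\|H\|)$. Therefore $\E[w\phi]=\E[\bar w\Tr(HP)]+\bigO(g)$.

Insert this in \eqref{eq:trace} with $U=I$, and multiply by $\nu$. Since $\nu(T-\Tr P/\mu)=y$ and $\nu-\bar w=y\bar w$, the result is
\[
\E[yW]=\bigO(g+\nu g^2m)=\bigO(\nu Lg),\qquad W:=1-\bar w\Tr(HP)\in[\bar w,1].
\]
By \eqref{eq:yfluct}, $|\E y|\,\E W=\bigO(\nu Lg)$. By Jensen's inequality, $\E W\ge\E\bar w\ge\nu/(1+\E y)$. Hence
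\[
|\E y|=\bigO(Lg)\,(1+\E y).
\]
As $Lg\le n^{-1/3}$, this gives $\E y=\bigO(Lg)$ for $n\ge n_0$. Thus $y\prec Lg$, and in particular $\nu T\prec1$.

\paragraph{Part III: Expanding $\omega$}
We now have $\nu\|H\|_F^2\le\|H\|\,\nu T\prec g$, so $\nu\delta^2\prec g$ by (Q). With $x=y+\nu\delta$,
\[
\omega=\frac1{1+x}=1-x+\omega x^2 .
\]
Since $\omega\le1/\nu\le2L$ and $L^2g\le1$,
\[
\omega x^2\le2y^2/\nu+2\nu\delta^2\prec L^3g^2+g\le2Lg .
\]
So $\omega-1+\nu\delta\prec Lg$. Because $\nu\delta\prec\sqrt g$ and $\E_z\delta=0$, the variable $\omega$ is flat around $1$. \qed

\appendix

\section{Proof of Corollary~\ref{cor:CM}}\label{app:cor}

Let $j=\lfloor\eta n/2\rfloor$ and $L=2\chi/\eta$. Then
\[
\Tr\big(\Sigma(\Sigma+L\lambda I)^{-1}\big)\le j+\frac{\dS\sigma_j}{L\lambda}\le\frac{\eta n}2+\frac{n\chi}L=\eta n ,
\]
so \eqref{eq:L} holds. With $\mathsf C=\min\{(\eta/2)^3,1/n_0\}$, condition \eqref{eq:CMhyp} implies $L^3\le n$ and $n\ge n_0$.

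Apply Theorem~\ref{thm:main} with $2k$ in place of $k$. This gives the two error bounds of the corollary, with a factor $n^{1/(2k)}$ to spare. If $18r\ge n^{1-1/k}\kappa^{19}\chi^{-2}$, then $\chi^2\sqrt{n/r}\le\sqrt{18}\,n^{1/(2k)}\chi^3\kappa^{-9.5}$, and \eqref{eq:CMV} follows. For the bias, $\rho\le1/\Tr P\le1/(\kappa n)$. The second term in \eqref{eq:CMB} is therefore at least $\chi^3n^{-1/2+1/k}$, and \eqref{eq:CMB} follows.

It remains to bound $r$. Let $\ell=\lceil\Tr P/2\rceil\le\min(n,d)$. The first $\ell-1$ eigenvalues of $P$ sum to at most $\Tr P/2$, so
\[
\frac{\Tr P}2\le\sum_{i\ge\ell}\frac{\sigma_i}{\ls}\le\frac{\dS\sigma_\ell}{\ls}.
\]
Since $\Tr P\le\dS$, this yields $\sigma_\ell/(\sigma_\ell+\ls)\ge\Tr P/(3\dS)$. Hence
\[
r\ge m\ge\ell\Big(\frac{\Tr P}{3\dS}\Big)^2\ge\frac{\kappa^3n^3}{18\,\dS^2}.
\]
The sufficient condition on $\dS$ follows by substitution. \qed

\section{Proof of Proposition~\ref{prop:counter}}\label{app:counter}

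The values of $\dS$ and $\chi$ are immediate. Constants below may depend on $j$. The equation for $\ls$ is
\[
1-\frac1{\ls}=\frac j{n(1+\ls)}+\frac1{\ls+n^{-2}},
\]
so $\ls=2+\bigO(1/n)$. It follows that $\kappa\to1/2$, $m=j/9+\bigO(1/n)$ and $\Tr P^4\to j/81$. Thus $r\to j$ and $n\VAR/\tau^2=j/9+\bigO(1/n)$.

Write $X=[U,\;W/n]$, where $U\in\mathbb R^{n\times j}$ and $W\in\mathbb R^{n\times n^3}$ have standard Gaussian entries. With probability at least $1-2\exp(-t^2/2)$, all singular values of $W$ are within $\sqrt n+t$ of $n^{3/2}$ \cite[Theorem II.13]{DS01}. Hence
\[
A:=XX^\T+nI=A_0+E,\qquad A_0=UU^\T+2nI,\qquad\|E\|=\bigO_{\Prb}(1).
\]
Since $\|A^{-1}\|\le1/n$ and $A^{-1}=(I-A^{-1}E)A_0^{-1}$,
\begin{align*}
\var/\tau^2=\Tr(X\Sigma X^\T A^{-2})&=\|A^{-1}U\|_F^2+n^{-4}\Tr(WW^\T A^{-2})\\
&=\big(1+\bigO_{\Prb}(n^{-1})\big)\|A_0^{-1}U\|_F^2+\bigO_{\Prb}(n^{-2}).
\end{align*}
Now $n\|A_0^{-1}U\|_F^2=\Tr f(U^\T U/n)$ for $f(x)=x/(x+2)^2$, with $f(1)=1/9$ and $f'(1)=1/27$. By Taylor's theorem,
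\[
n\var/\tau^2=\frac j9+\frac1{27}\Tr\Big(\frac{U^\T U}n-I_j\Big)+\bigO_{\Prb}(n^{-1}).
\]
The last trace, multiplied by $\sqrt n$, converges in distribution to $\mathsf N(0,2j)$. Dividing by $n\VAR/\tau^2$ gives the claim. \qed

\end{document}
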